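\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\EE}{{\mathcal E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Dihedral quotients and cscK metrics]{Dihedral Quotients and Constant Scalar Curvature K\"ahler Metrics on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: extremal K\"ahler metrics, elliptic surfaces, deformation equivalence.}
\thanks{2020 Mathematics Subject Classification: 53C55, 32Q15, 32J15}

\begin{abstract}
We give a short proof of Shu's theorem: a compact complex surface with even $b_1$ can be deformed to carry an extremal K\"ahler metric, and the scalar curvature can be made constant unless the surface deforms to $\p_2$ blown up once or twice. The main case is that of properly elliptic surfaces. There the required metrics come from averaging a K\"ahler form along the fibres, or from resolving the quotient of a product of two curves by an explicit dihedral group. The proof uses neither logarithmic transforms nor the variational theory of the scalar curvature equation.
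\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric on a compact complex manifold is extremal, in the sense of Calabi \cite{ca}, if the gradient of its scalar curvature is holomorphic. The basic examples are the constant scalar curvature K\"ahler (cscK) metrics. An extremal metric is cscK exactly when the Futaki invariant of its class vanishes \cite{fu}. By the theorem of Matsushima and Lichnerowicz \cite{li,ma}, the holomorphic vector fields of a cscK manifold form a reductive Lie algebra, so some K\"ahler surfaces have no cscK metric. Shu \cite{shu} showed that this difficulty almost disappears if the complex structure may vary. Write $X_k$ for a blow-up of $\p_2$ at $k$ distinct points.

\begin{main}[Shu]
Let $X$ be a compact complex surface with $b_1(X)$ even. Then the deformation class of $X$ contains a surface with an extremal K\"ahler metric. It contains a surface with a cscK metric if and only if it is not the class of $X_1$ or $X_2$.
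\end{main}

Two routes to this theorem are known. Both use the gluing theorem of Arezzo and Pacard \cite{ap}, and in both the main difficulty is Kodaira dimension $\kappa=1$. Shu works through Kodaira's description of elliptic fibrations by their functional and homological invariants, then builds examples by logarithmic transforms and an involution, and identifies them by a theorem of Friedman and Morgan \cite{fm}. The later route is due to Jian, Shi and Song \cite{jss}; see also Sj\"ostr\"om Dyrefelt \cite{sd}. It gives cscK metrics on all minimal K\"ahler surfaces with $\kappa\geq0$, without deformation. But it rests on the existence theorem of Chen and Cheng \cite{cc}, together with the $\alpha$-invariant and the solution of the $J$-equation \cite{sw}. On either route the case $\kappa=-\infty$ is treated separately. In \cite{shu} this involves stable bundles and K\"ahler--Einstein metrics on del Pezzo surfaces.

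We keep Shu's plan, and with it Arezzo--Pacard gluing and the Friedman--Morgan theorem, but replace the intermediate work by short direct arguments. If an elliptic surface has Euler number zero, averaging any K\"ahler form along the fibres exhibits a local product metric (Section 2). If the Euler number is positive, one homomorphism from a Fuchsian group to a dihedral group produces the multiple fibres, the singular fibres and the orbifold metric together (Section 3). For $\kappa\geq 0$ all our orbifolds have $\Ric\leq0$, so Bochner's formula checks the gluing hypothesis in every case. In Section 4, the irrational ruled surfaces are handled by the dihedral group of order four. The blow-ups of $\p_2$ are handled by roots of unity and Sz\'ekelyhidi's form \cite{sz} of the gluing theorem.

Thus the only metric existence theorems we quote are gluing and the classical K\"ahler--Einstein theorems for $c_1\leq0$. Section 5 is not needed for the proof. It shows that the second route can also be shortened, by removing the $J$-equation.

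Several ideas are borrowed. The use of a Kummer-type orbifold for $\kappa=1$ is Shu's, and related orbifolds occur in LeBrun \cite{lb}. Rollin and Singer \cite{rs} applied gluing to flat $\p_1$-bundles over orbifold curves. The product structure in Euler number zero is due to Wall \cite{wall}, and the case $\kappa=2$ to Arezzo and Pacard \cite{ap}. The metrics on flat $\p_1$-bundles go back to Burns and de Bartolomeis \cite{bb}, and balanced blow-ups of $\p_2$ to \cite{ap2,aps}.

\section{Elliptic surfaces}

Throughout this section $S$ is a minimal surface with $\kappa(S)=1$, and $\pi:S\to B$ is its elliptic fibration.

\subsection{The base orbifold}

Let $g$ be the genus of $B$, and let $m_1,\dots,m_k$ be the multiplicities of the multiple fibres. We recall three standard facts \cite[III.11, V.7, V.12]{bhpv}. The Euler number of $S$ is the sum of those of the fibres, and equals $12d$ with $d=\chi(\mathcal O_S)\geq0$. We have $d=0$ exactly when every fibre is a smooth elliptic curve, possibly multiple. Finally, by the canonical bundle formula, $\kappa=1$ means that
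\[
\tau:=2g-2+d+\sum_{j=1}^k\Bigl(1-\frac1{m_j}\Bigr)>0 .
\]

Give $B$ a cone point of order $m_j$ under the $j$-th multiple fibre, and $2d$ further cone points of order $2$. This orbifold has Euler number $-\tau<0$. It is therefore the quotient of the hyperbolic plane $\HH$ by a cocompact Fuchsian group $\Gamma$. The group has generators $a_i,b_i$ $(1\le i\le g)$, $c_j$ $(1\le j\le k)$, $s_l$ $(1\le l\le 2d)$, and defining relations
\begin{equation}\label{rel}
c_j^{m_j}=1,\qquad s_l^2=1,\qquad \prod_i[a_i,b_i]\,\prod_jc_j\,\prod_ls_l=1 .
\end{equation}
The nontrivial stabilizers of points of $\HH$ are the conjugates of the groups $\langle c_j\rangle\cong\Z/m_j$ and $\langle s_l\rangle\cong\Z/2$.

\subsection{Euler number zero}

\begin{prop}\label{zero}
If $d=0$ and $S$ is K\"ahler, then $S$ has a K\"ahler metric which is locally the product of a hyperbolic metric and a flat one.
\end{prop}

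\begin{proof}
Let $\tilde S$ be the normalization of $S\times_B\HH$. Near a point of a fibre of multiplicity $m$, the two maps to $B$ have the form $(x,y)\mapsto x^m$ and $z\mapsto z^m$. The fibre product is then the union of the sheets $z=\zeta x$, $\zeta^m=1$, and normalization separates them. So $\tilde S\to S$ is an unramified covering with group $\Gamma$, and $\tilde S\to\HH$ is a proper submersion with elliptic fibres. Their $j$-invariant is holomorphic and $\Gamma$-invariant, hence constant. By the Fischer--Grauert theorem \cite[I.10]{bhpv}, $\tilde S\to\HH$ is a holomorphic fibre bundle. It is trivial because $\HH$ is a disc. Write $\tilde S=\HH\times E$, with coordinates $(z,w)$.

Each $\gamma\in\Gamma$ acts by $(z,w)\mapsto(\gamma z,\,uw+a(z))$, where $u$ is a root of unity. It therefore normalizes the group of translations of $E$. Lift a K\"ahler form from $S$ and average it over these translations. The result is a $\Gamma$-invariant K\"ahler form $\omega$ whose coefficients depend only on $z$. Completing the square, we write
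\[
\omega=ih\,\theta\wedge\bar\theta+iq\,dz\wedge d\bar z,\qquad \theta=dw+f\,dz,
\]
where $h>0$, $q>0$ and $f$ are functions of $z$. Then
\[
0=-i\,d\omega=dh\wedge dw\wedge d\bar w+(hf)_{\bar z}\,d\bar z\wedge dz\wedge d\bar w+(h\bar f)_z\,dz\wedge dw\wedge d\bar z .
\]
Hence $h$ is constant and $f$ is holomorphic. So $\theta=dw'$ for the local coordinate $w'=w+\int f\,dz$.

The form $ih\,\theta\wedge\bar\theta$ is $\omega$ composed with orthogonal projection onto the fibre direction, so it is $\Gamma$-invariant. Adding the hyperbolic form of $\HH$ gives a $\Gamma$-invariant metric which is a product in the coordinates $(z,w')$.
\end{proof}

\section{A construction of surfaces with cscK metrics}

\subsection{The gluing theorems}

By an \emph{orbifold} we mean a compact connected complex surface whose singular points, if any, have the form $\C^2/G$ with $G\subset SU(2)$ finite.

\begin{thm}[Arezzo--Pacard {\cite[Theorems 1.1 and 1.3]{ap}}]\label{AP}
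Let $Y$ be a cscK orbifold on which no nonzero holomorphic vector field has a zero. Then the minimal resolution of $Y$ has a cscK metric. If $Y$ is smooth, its blow-up at any finite set of points has a cscK metric.
\end{thm}

\begin{thm}[Sz\'ekelyhidi {\cite[Theorem 1]{sz}}]\label{Sz}
Let $(M,\omega)$ be a compact cscK surface, and let $\mathfrak g$ be the Lie algebra of its Hamiltonian isometry group. Let $\mu:M\to\mathfrak g^*\cong\mathfrak g$ be the moment map of mean zero, the identification being given by the $L^2$ product of Hamiltonians. Suppose that the vector field $\sum_j\mu(p_j)$ vanishes at each of the distinct points $p_1,\dots,p_k$. Then, for small $\epsilon>0$, the blow-up at these points has an extremal metric in the class $[\omega]-\epsilon\sum_j[E_j]$, where the $E_j$ are the exceptional curves.
\end{thm}

\begin{defn}
A \emph{model} is an orbifold with a cscK metric satisfying $\Ric\leq0$.
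\end{defn}

\begin{lemma}\label{model}
Let $S$ be the minimal resolution of a model $Y$. Then $S$, and its blow-up at any finite set of points, have cscK metrics.
\end{lemma}

\begin{proof}
For a holomorphic vector field $v$ on $Y$, Bochner's formula gives
\[
\Delta|v|^2=|\nabla v|^2-\Ric(v,\bar v)\geq0 .
\]
So $|v|$ is constant, and $v=0$ if $v$ has a zero. By Theorem \ref{AP}, $S$ has a cscK metric.

To apply the theorem again, we need that no nonzero holomorphic vector field on $S$ has a zero. This has just been shown if $Y$ is smooth. Otherwise, a field on $S$ restricts to the regular part of $Y$, and extends over the origin of each chart $\C^2\to\C^2/G$ by Hartogs' theorem. Being $G$-invariant, it vanishes there. So it is identically zero.
\end{proof}

\subsection{Positive Euler number}

We quote the deformation classification of elliptic surfaces.

\begin{thm}[Friedman--Morgan {\cite[Chapter I, Theorem 7.6]{fm}}]\label{FM}
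Two relatively minimal elliptic surfaces are deformation equivalent if they have the same positive Euler number, the same base genus, and the same multiplicities of multiple fibres.
\end{thm}

\begin{prop}\label{positive}
Let $S$ be a minimal surface with $\kappa=1$ and $d>0$. Then $S$ is deformation equivalent to the minimal resolution of a model.
\end{prop}

\begin{proof}
Let $\Gamma$ be as in Section 2.1, and put $E=\C/\Z[i]$. Let $a_i$ and $b_i$ act trivially on $E$, and set
\[
c_j(w)=w+\frac1{m_j},\qquad s_l(w)=-w\quad(l<2d),\qquad s_{2d}(w)=-w+\sum_j\frac1{m_j}.
\]
The product $s_1\cdots s_{2d}$ is translation by $-\sum_j1/m_j$, so the relations \eqref{rel} hold. Thus $\Gamma$ acts isometrically on $E$, through a finite dihedral group. Put
\[
Y=(\HH\times E)/\Gamma .
\]
Nontrivial elements of $\langle c_j\rangle$ have no fixed point on $E$. Each $s_l$ has four fixed points on $\HH\times E$, and acts by $-1$ on the tangent space at each. So the only singularities of $Y$ are $8d$ points of type $\C^2/\{\pm1\}$, and the product metric makes $Y$ a model.

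The minimal resolution $S'$ of $Y$ maps to $\HH/\Gamma=B$. Away from the cone points the fibre is $E$. Over the cone point of $c_j$ it is the smooth elliptic curve $E/\langle c_j\rangle$, with multiplicity $m_j$. Over that of $s_l$ it is
\[
F=2\Theta+n_1\Theta_1+\dots+n_4\Theta_4 .
\]
Here $\Theta\cong\p_1$ is the proper transform of $E/\langle s_l\rangle$, and the $\Theta_i$ are disjoint exceptional $(-2)$-curves, each meeting $\Theta$ once. From $F\cdot\Theta_i=0$ we get $n_i=1$, and then $F\cdot\Theta=0$ gives $\Theta^2=-2$. So $F$ is of type $I_0^*$. It is not multiple, contains no $(-1)$-curve, and has Euler number $6$.

Hence $S'\to B$ is relatively minimal, with multiplicities $m_1,\dots,m_k$ and Euler number $2d\cdot6=12d$. By Theorem \ref{FM}, $S'$ is deformation equivalent to $S$.
\end{proof}

\section{Proof of the main theorem}

Deformation equivalence, written $\sim$, is the equivalence relation generated by being fibres of a proper holomorphic submersion over a connected reduced base. We use the following classical facts \cite{bhpv,fm}.

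\begin{enumerate}
\item[(a)] A surface is K\"ahler if and only if $b_1$ is even.
\item[(b)] Suppose $X$ is obtained from $S$ by $r$ successive blow-ups, and $S\sim S'$. Then $X$ is deformation equivalent to the blow-up of $S'$ at any $r$ distinct points. Indeed, given a family $\mathcal X\to T$, blowing up the diagonal of $\mathcal X\times_T\mathcal X$ puts all one-point blow-ups of its fibres into one family, and we use induction.
\item[(c)] A K\"ahler surface with $\kappa=-\infty$ is $\p_2$, or arises by blow-ups from $\p(W)$, where $W$ is a rank two bundle over a curve. The deformation class of $\p(W)$ is determined by the genus of the curve and the parity of $\deg W$. An elementary transformation changes this parity, so after one blow-up the parity no longer matters.
\item[(d)] The Kodaira dimension of a surface is a deformation invariant \cite{ii}.
\end{enumerate}

\subsection{Kodaira dimension $\kappa\geq0$}

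\begin{thm}\label{nonruled}
A K\"ahler surface with $\kappa\geq0$ is deformation equivalent to one with a cscK metric.
\end{thm}

\begin{proof}
Blow the surface down to a minimal one $S$, which is K\"ahler by (a). By (b) and Lemma \ref{model}, it suffices to deform $S$ to the minimal resolution of a model.

If $\kappa=2$, then $S$ is the minimal resolution of its canonical model. This is an orbifold, and it has a K\"ahler--Einstein metric with $\Ric<0$ by Kobayashi's extension \cite{ko} of the Aubin--Yau theorem. If $\kappa=1$, apply Proposition \ref{zero} or Proposition \ref{positive}. If $\kappa=0$, the real first Chern class of $S$ vanishes, so $S$ has a Ricci-flat K\"ahler metric by Yau's theorem \cite{yau}.
\end{proof}

\subsection{Kodaira dimension $\kappa=-\infty$}

\begin{prop}\label{ruled}
A K\"ahler surface with $\kappa=-\infty$ and $b_1=2g>0$ is deformation equivalent to one with a cscK metric.
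\end{prop}

\begin{proof}
Let $C$ be a curve of genus $g$ with a metric of constant curvature, and give $\p_1$ the round metric. Then $C\times\p_1$ is cscK, which settles the case of $\p(W)$ with $\deg W$ even.

Let $D$ be the group of the four rotations $w\mapsto\pm w^{\pm1}$ of $\p_1$. Map $\pi_1(C)$ onto $D$ by sending $a_1$ to $w\mapsto-w$, $b_1$ to $w\mapsto1/w$, and the other standard generators to the identity. Let $C'\to C$ be the associated unramified covering. Then
\[
R=(C'\times\p_1)/D
\]
is a $\p_1$-bundle over $C$, and it inherits a cscK metric from the product. The lifts of the two rotations to $SU(2)$ anticommute. So this flat $SO(3)$-bundle has $w_2\neq0$, that is, $R=\p(W)$ with $\deg W$ odd.

A holomorphic vector field on $R$ lifts to a sum $v_1+v_2$ of $D$-invariant fields on $C'$ and $\p_1$. Invariance under $w\mapsto-w$ makes $v_2$ a multiple of $w\partial_w$. Invariance under $w\mapsto1/w$ then gives $v_2=0$. Since $C'$ has positive genus, $v_1$ is zero or nowhere zero. So Theorem \ref{AP} gives cscK metrics on the blow-ups of $R$ at finite sets. By (b) and (c), these represent all the remaining classes.
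\end{proof}

By (b) and (c), a rational surface is deformation equivalent to $\p_2$, to $\p_1\times\p_1$, or to some $X_k$ with $k\ge1$, where we may choose the points. The first two have homogeneous cscK metrics.

\begin{prop}\label{rational}
For every $k\geq1$ and a suitable choice of points, $X_k$ has an extremal metric. If $k\geq3$, this metric is cscK.
\end{prop}

\begin{proof}
For the Fubini--Study metric and a unit vector $x\in\C^3$, the moment map $\mu([x])$ is a constant multiple of $i(xx^*-\frac13I)$. So Theorem \ref{Sz} applies to the points $[x_1],\dots,[x_k]$ if each $x_j$ is an eigenvector of $A=\sum_jx_jx_j^*$. For $k\leq3$, take $k$ of the coordinate vectors. For $k\geq4$, take
\[
x_j=\tfrac1{\sqrt3}\,(1,\zeta^j,\zeta^{2j}),\qquad\zeta=e^{2\pi i/k},
\]
so that $A=\frac k3I$. In both cases we obtain an extremal metric on $X_k$.

The holomorphic vector fields on $X_k$ are those on $\p_2$ which vanish at the chosen points. If $k\geq4$, the points lie on a smooth conic, so no three are collinear. Hence there is no nonzero field, and the metric is cscK. If $k=3$, the fields are given by the traceless diagonal matrices. Permutations of the coordinates preserve the K\"ahler class. The Futaki invariant is therefore a permutation-invariant linear form on these matrices, and so it vanishes.
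\end{proof}

\subsection{The two exceptional classes}

\begin{prop}\label{none}
If $X\sim X_1$ or $X\sim X_2$, then $X$ has no cscK metric.
\end{prop}

\begin{proof}
By (c) and (d), $X$ is rational. Either $b_2=2$ and the intersection form is odd, or $b_2=3$. So $X$ is a Hirzebruch surface $F_n$, or the blow-up of $F_n$ at one point $p$. In both cases we may take $n\geq1$, since a one-point blow-up of $F_0$ is also one of $F_1$.

Let $\Sigma\subset F_n$ be the negative section. Its complement is the total space of $\mathcal O(n)$, with fibre coordinate $w$. Put
\[
\mathfrak n=\{\sigma\,\partial_w:\sigma\in H^0(\p_1,\mathcal O(n))\},\qquad\xi=w\,\partial_w .
\]
The space $\mathfrak n$ consists of the vertical fields which vanish to second order along $\Sigma$. Automorphisms of $F_n$ preserve $\Sigma$ and the ruling, so $\mathfrak n$ is an abelian ideal in the algebra of holomorphic vector fields. Moreover $[\xi,v]=-v$ for $v\in\mathfrak n$.

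In the blown-up case, a fibrewise translation moves $p$ into $\Sigma$ or into the zero section, and then $\xi(p)=0$. Since $\dim\mathfrak n\geq2$, some nonzero element of $\mathfrak n$ also vanishes at $p$. So in both cases the holomorphic vector fields of $X$ contain an abelian ideal which is not central. This is impossible in a reductive Lie algebra, and the Matsushima--Lichnerowicz theorem applies.
\end{proof}

The Main Theorem follows from (a), Theorem \ref{nonruled}, and Propositions \ref{ruled}, \ref{rational} and \ref{none}.

\section{Remarks}

Proposition \ref{positive} changes the complex structure. By \cite{jss} this is unnecessary if one accepts the theorem of Chen and Cheng. We record that the $J$-equation is not needed for that conclusion either, because a one-sided bound on a trace is enough. The choice of K\"ahler class and the use of the $\alpha$-invariant are taken from \cite{jss}. The convexity and the formula for the K-energy are Chen's \cite{ch2}.

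Let $(S,\omega_0)$ be a minimal K\"ahler surface with $\kappa\geq0$. A multiple of $K_S$ is globally generated. So $-2\pi c_1(S)$ contains a form $\eta\geq0$ of rank at most $\kappa$ everywhere, and of rank $\kappa$ generically. Put $\omega=\eta+\epsilon\omega_0$, with $0<\epsilon\leq1$. Then $\tr_\omega\eta\leq\kappa$, and the mean value $c=2[\eta]\cdot[\omega]/[\omega]^2$ of this trace tends to $\kappa$ as $\epsilon\to0$.

For a K\"ahler potential $\varphi$, write $\omega_\varphi=\omega+i\partial\bar\partial\varphi$ and $\nu_\varphi=\omega_\varphi^2/[\omega]^2$. Let $\EE$ and $\EE_\eta$ be the functionals which vanish at $0$ and have variations $\int\dot\varphi\,\nu_\varphi$ and $\int\dot\varphi\,(\tr_{\omega_\varphi}\eta)\,\nu_\varphi$. We normalize $\sup\varphi=0$.

\begin{claim}
$\EE_\eta(\varphi)\geq\kappa\,\EE(\varphi)$.
\end{claim}

\begin{proof}
Let $\delta>0$. By \cite{ch1}, there is a smooth path of K\"ahler potentials with $\varphi_0=0$, $\varphi_1=\varphi$ and $(\ddot\varphi_t-|\partial\dot\varphi_t|^2_{\varphi_t})\,\nu_{\varphi_t}=\delta\,\nu_0$. Integration by parts gives
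\[
\frac{d^2\EE}{dt^2}=\delta,\qquad
\frac{d^2\EE_\eta}{dt^2}=\frac2{[\omega]^2}\int\eta\wedge\bigl(\ddot\varphi_t\,\omega_{\varphi_t}-i\partial\dot\varphi_t\wedge\bar\partial\dot\varphi_t\bigr)\geq0 .
\]
Since $\ddot\varphi_t>0$, we have $\dot\varphi_0\leq\varphi\leq0$. Therefore
\[
\EE_\eta(\varphi)\geq\int\dot\varphi_0\,(\tr_\omega\eta)\,\nu_0\geq\kappa\int\dot\varphi_0\,\nu_0=\kappa\bigl(\EE(\varphi)-\tfrac\delta2\bigr).
\]
Let $\delta\to0$.
\end{proof}

The K-energy equals $H+\EE_\eta-c\,\EE$ up to a bounded term, where $H=\int\log(\nu_\varphi/\nu_0)\,\nu_\varphi$. Every $\varphi$ is also a potential for the fixed form $\eta+\omega_0$. So by \cite{ti} there is an $\alpha>0$, independent of $\epsilon$, for which $\int e^{-\alpha\varphi}\nu_0$ is bounded uniformly in $\varphi$. By Jensen's inequality and the concavity of $\EE$ along segments,
\[
H\geq-\alpha\int\varphi\,\nu_\varphi-C\geq-\alpha\,\EE-C .
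\]
The K-energy is thus at least $\beta\,(-\EE)-C'$, where $\beta=\alpha-(\kappa-c)$ is positive for small $\epsilon$. Such a bound implies that $[\omega]$ contains a cscK metric \cite[Theorem 4.1]{cc}. As in \cite{sd}, Theorem \ref{AP} then applies to the blow-ups of $S$.

\end{document}
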